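\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Int}{Int}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Determination of nonlinear terms by energy estimates]{An elementary proof of the determination of nonlinear terms in semilinear hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of $F$ in the equation $\pd_t^2u-\Delta_gu+F(t,x,u)=0$ on $(0,T)\times M$, where $M$ is a compact Riemannian manifold with boundary of dimension $2$ or $3$. Kian proved three theorems which recover $F$ on the lateral boundary and at the initial time from linearized boundary measurements. We give a short proof of all three that rests on energy estimates. It uses no Carleman estimate, no Strichartz estimate and no injectivity theorem for a geodesic ray transform. It also allows simple manifolds to be replaced by any manifold carrying a smooth function with unit gradient.
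\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n\in\{2,3\}$, with nonempty boundary and outward unit normal $\nu$. Given $T>0$, put $Q=(0,T)\times M$, $\Sigma=(0,T)\times\pd M$ and $\Box=\pd_t^2-\Delta$, where $\Delta$ is the Laplace--Beltrami operator. We ask what the boundary traces of the solutions of
\begin{equation}\label{nl}
\Box u+F(t,x,u)=0\ \text{ in }Q,\qquad u|_\Sigma=f,\qquad u(0)=u_0,\quad \pd_tu(0)=u_1
\end{equation}
reveal about $F$. All functions are real valued, unless they are Fourier transforms.

\subsection{Motivations}
The term $F$ models the response of a medium to a wave of finite amplitude. Linearization turns its recovery into that of the potential $\pd_uF(t,x,u(t,x))$. This potential depends on time and has limited smoothness, which makes the usual methods laborious. However, it gives access to $F$ only where $u$ is known, that is, on $\Sigma$ and at $t=0$. It is therefore natural to look for arguments aimed directly at these two sets.

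\subsection{Known results}
The linearization method goes back to Isakov \cite{Is}. Kian \cite{K} carried it out for \eqref{nl} and obtained the three theorems reproved here. His proof has four components:
\begin{enumerate}
\item a theory of the direct problem, based on Strichartz estimates and three differentiations in time;
\item boundary determination of a potential in $H^2(Q)\cap C(\overline Q)$, by a three-term geometric optics expansion with a mollified potential (for smooth coefficients see \cite{SY});
\item the uniqueness theorem of Kian and Oksanen \cite{KO} on simple manifolds, which relies on the injectivity of an attenuated geodesic ray transform;
\item the partial data theorem of \cite{K2}, which relies on Carleman estimates with boundary terms, a Hahn--Banach argument and traces of $L^2$ solutions.
\end{enumerate}
Other results on semilinear wave equations use the interaction of several waves \cite{KLU,LLPT,CLZ} or nonlinear geometric optics \cite{SS}. Recent progress on linear equations with time-dependent coefficients uses distorted waves and weighted estimates \cite{ORS,FO}. These works concern other measurements, and we know of no other proof of the theorems of \cite{K}.

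\subsection{Preliminary results}
We write $L^rL^s=L^r(0,T;L^s(M))$ and
\[E=C([0,T];H^1(M))\cap C^1([0,T];L^2(M)).\]
Integrals are taken with respect to the Riemannian measures. Consider the linear problem
\begin{equation}\label{lin}
(\Box+q)w=S\ \text{ in }Q,\qquad w|_\Sigma=h,\qquad w(0)=h_0,\quad\pd_tw(0)=h_1 .
\end{equation}
We call $H=(h,h_0,h_1)$ the \emph{data} of $w$. Suppose that $q\in L^1L^3$, $S\in L^1L^2$ and $H\in H^1(\Sigma)\times H^1(M)\times L^2(M)$, with $h|_{t=0}=h_0|_{\pd M}$. Then \eqref{lin} has a unique solution in $E$, and
\begin{equation}\label{en}
\norm w_E+\norm{\pd_\nu w}_{L^2(\Sigma)}\leq C\big(\norm S_{L^1L^2}+\norm H_{H^1(\Sigma)\times H^1(M)\times L^2(M)}\big),
\end{equation}
where $C$ depends only on $M$, $T$ and an upper bound for $\norm q_{L^1L^3}$. For $q=0$ this is the classical theorem \cite[Theorem 2.1]{LLT}; see \cite[Section 2.3]{KKL} for manifolds. The general case follows by Picard iteration and Gr\"onwall's lemma, because $\norm{qw}_{L^2(M)}\leq C\norm q_{L^3(M)}\norm w_{H^1(M)}$. The same holds with Cauchy data prescribed at $t=T$.

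If $v,w\in E$, $\Box v,\Box w\in L^1L^2$ and $w|_\Sigma=0$, we have Green's formula
\begin{equation}\label{green}
\int_Q(v\Box w-w\Box v)=\Big[\int_M(v\pd_tw-w\pd_tv)\Big]_{t=0}^{t=T}-\int_\Sigma v\,\pd_\nu w .
\end{equation}
Indeed, when $\Box w$ and the Cauchy data of $w$ are smooth with compact support in the interior, $w$ is smooth and we integrate by parts. The general case follows by density and \eqref{en}.

We now describe the nonlinear terms. Fix real numbers $b\geq1$ and $p\geq\max(b,\frac32(b-1))$. Let $\mathcal F$ be the set of $F\in C^2([0,T]\times M\times\R)$ such that, for some $c_1>0$,
\begin{equation}\label{growth}
|F|+|\pd_tF|\leq c_1(1+|u|)^b,\qquad|\pd_uF|\leq c_1(1+|u|)^{b-1}.
\end{equation}
Fix $T'\geq T$. As in \cite{K}, $\cH$ is the space of triples
\[G=(f,u_0,u_1)\in H^{\frac{11}2}((0,T')\times\pd M)\times H^{\frac{11}2}(M)\times H^{\frac92}(M)\]
such that $\pd_t^{2k+j}f|_{t=0}=\Delta^ku_j|_{\pd M}$ for $j=0,1$ and $2k+j\leq4$. We denote by $\cH_*$ the space of those $f$ for which $(f,0,0)\in\cH$.

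A \emph{solution} of \eqref{nl} is an element of $E\cap L^pL^{2p}$ satisfying \eqref{nl}. For such a function, \eqref{growth} gives $F(t,x,u)\in L^1L^2$ and $\pd_uF(t,x,u)\in L^1L^3$. We call $G\in\cH$ \emph{admissible} for $F$ if a solution $u_{F,G}$ exists on $[0,T]$. For an open set $\gamma\subset\pd M$, the measurements are
\[\mathcal B_{F,\gamma}(G)=\big(\pd_\nu u_{F,G}|_{(0,T)\times\gamma},\,u_{F,G}(T)\big),\qquad\mathcal N_{F,\gamma}(f)=\pd_\nu u_{F,(f,0,0)}|_{(0,T)\times\gamma}.\]
They take values in $L^2((0,T)\times\gamma)\times H^1(M)$ and $L^2((0,T)\times\gamma)$ respectively. Theorem \ref{tlin} shows that solutions are unique, that the admissible data form an open set, and that both maps are Fr\'echet differentiable. By Remark \ref{short}, any bounded subset of $\cH$ is admissible over a short enough time interval.

\subsection{Main results}
Let $F_1,F_2\in\mathcal F$, and let $I\subset\R$ be an interval containing $0$. The first result is local and holds on any manifold.

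\begin{thm}\label{t1}
Let $\gamma\subset\pd M$ be open, let $\delta>0$, and let $\chi\in\cH_*$ be equal to $1$ on $[\delta,T]\times\gamma$. Suppose that $(\lambda\chi,0,0)$ is admissible for $F_1$ and $F_2$ for every $\lambda\in I$. If $F_1(\cdot,\cdot,0)=F_2(\cdot,\cdot,0)$ on $[\delta,T]\times\gamma$ and
\[\mathcal N'_{F_1,\gamma}(\lambda\chi)h=\mathcal N'_{F_2,\gamma}(\lambda\chi)h,\qquad\lambda\in I,\quad h\in C_0^\infty((0,T)\times\gamma),\]
then $F_1=F_2$ on $[\delta,T]\times\gamma\times I$.
\end{thm}

For the next two results we put $\Gamma=(\{0\}\times M)\cup([0,T]\times\pd M)$ and assume that
\begin{equation}\label{hyp}
\begin{gathered}
(\lambda,\lambda,0)\text{ is admissible for $F_1$ and $F_2$ for every }\lambda\in I,\\
F_1(\cdot,\cdot,0)=F_2(\cdot,\cdot,0)\text{ on }\Gamma.
\end{gathered}
\end{equation}
The second result requires a geometric condition:
\begin{equation}\label{eik}
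\text{there is }\psi\in C^\infty(M)\text{ with }|\nabla\psi|=1\text{ on }M.
\end{equation}
This holds if $M$ is simple, that is, simply connected, without conjugate points and with strictly convex boundary. Indeed, $M$ then lies in the interior of a simple manifold $M_1$, and for each $y\in M_1$ the map $\exp_y$ is a diffeomorphism from its domain onto $M_1$ \cite[Section 3.8]{PSU}. By the Gauss lemma, we may take $\psi(x)=|\exp_y^{-1}x|$ with $y\in M_1\setminus M$.

\begin{thm}\label{t2}
Assume \eqref{hyp} and \eqref{eik}. If
\[\mathcal B'_{F_1,\pd M}(\lambda,\lambda,0)H=\mathcal B'_{F_2,\pd M}(\lambda,\lambda,0)H,\qquad\lambda\in I,\quad H\in C_0^\infty(\Sigma)\times C_0^\infty(\Int M)^2,\]
then $F_1=F_2$ on $\Gamma\times I$.
\end{thm}

The third result concerns partial data. Here $M=\overline\Omega$, where $\Omega\subset\R^n$ is a smooth bounded domain with the Euclidean metric. We fix $\omega_0\in\mathbb S^{n-1}$ and open sets $U',V'\subset\pd\Omega$ with
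\begin{equation}\label{faces}
U'\supset\{x\in\pd\Omega:\nu(x)\cdot\omega_0\geq0\},\qquad V'\supset\{x\in\pd\Omega:\nu(x)\cdot\omega_0\leq0\}.
\end{equation}

\begin{thm}\label{t3}
Assume \eqref{hyp} and \eqref{faces}. If
\[\mathcal B'_{F_1,V'}(\lambda,\lambda,0)H=\mathcal B'_{F_2,V'}(\lambda,\lambda,0)H,\qquad\lambda\in I,\quad H\in C_0^\infty((0,T)\times U')\times\{0\}\times C_0^\infty(\Omega),\]
then $F_1=F_2$ on $\Gamma\times I$.
\end{thm}

\subsection{Comments about the main results}
These statements contain Theorems 1.1, 1.2 and 1.3 of \cite{K}, with $I=[-L_1,L_1]$ or $I=[-L_2,L_2]$ in the notation of that paper. The classes $\mathcal A$ and $\mathcal A_*$ used there lie in $\mathcal F$, and the exponent $p$ used there satisfies our condition. The threshold $T_1$ of \cite{K} is by definition a time up to which solutions exist in $E\cap L^pL^{2p}$. Hence the hypothesis $T<T_1(L+3\varepsilon)$ made there gives admissibility, which says only that the measurements are defined. Finally, our perturbations $h$ and $H$ are among those allowed there.

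Some hypotheses of \cite{K} disappear. We need no upper bound on $b$ and no vanishing of $F$ on $\{0\}\times\pd M$. Condition \eqref{eik} also holds on $[0,1]\times N$ for any closed manifold $N$, where the geodesic ray transform is not injective. We do not reprove the auxiliary results of \cite{K} that turn out to be unnecessary: the continuity of the derivatives, the lower bound for $T_1$, and the recovery of a potential at positive times inside a simple manifold.

Three observations shorten the proof.
\begin{itemize}
\item On $\Sigma$, no propagating wave is needed. Orthonormal harmonic functions with boundary values in a small patch concentrate near that patch, and compactness disposes of the remainders.
\item At $t=0$, no ray transform is needed. We multiply two solutions of size $e^{-\rho(t-\psi)}$ and $e^{-\rho(t+\psi)}$. Their product has size $e^{-2\rho t}$, so it concentrates on $\{0\}\times M$.
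\item The remainders of such solutions are controlled by the ordinary energy inequality with a weight. An explicit reflected term makes the solutions vanish on part of the boundary, and this gives the partial data result as well.
\end{itemize}

Several ingredients are borrowed. The reduction to a linear problem is that of \cite{Is,K}. Boundary determination by concentrating solutions is due to Kohn and Vogelius \cite{KV} for elliptic equations; see also the localized potentials of \cite{Ge}. Lemma \ref{lweight} is a form of the classical energy proof of finite speed of propagation. Solutions as in Proposition \ref{pexp} were obtained in the Euclidean case in \cite{K2}, by Carleman estimates and with an error bound in $L^2(Q)$. The Fourier argument that ends the proof of Theorem \ref{teuc} is also the one used there. Reflected phases appear in \cite{KSU} for the Calder\'on problem, and reflection in time appears in \cite{KO}. Isolating the edge of a support with an exponential weight is in the spirit of the enclosure method \cite{Ik}.

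\subsection{Outline}
Section 2 computes the derivatives of the measurements. Section 3 recovers a continuous potential on the lateral boundary. Section 4 recovers it at $t=0$ under \eqref{eik}, and everywhere in the Euclidean case. Section 5 deduces the main results. The Appendix proves the one regularity property of \eqref{nl} that we use.

\section{Linearization of the inverse problem}

For $q\in L^\infty(Q)$, let $w$ solve \eqref{lin} with $S=0$ and data $H$. We put
\[\mathcal D_{q,\gamma}H=\big(\pd_\nu w|_{(0,T)\times\gamma},\,w(T)\big),\]
and we write $\Lambda_{q,\gamma}h$ for the first component of $\mathcal D_{q,\gamma}(h,0,0)$. Since $n\leq3$, the Gagliardo--Nirenberg inequality gives $H^2(M)\subset C(M)$ and
\begin{equation}\label{gn}
\norm y_{L^\infty(M)}\leq C\norm y_{L^2(M)}^{1/4}\norm y_{H^2(M)}^{3/4}.
\end{equation}

\begin{thm}\label{tlin}
Let $F\in\mathcal F$ and let $G\in\cH$ be admissible. Then $u=u_{F,G}$ is unique, and $u$ and $q=\pd_uF(t,x,u)$ are continuous on $\overline Q$. All data near $G$ are admissible, and $\mathcal B_{F,\gamma}$ is Fr\'echet differentiable at $G$ with $\mathcal B'_{F,\gamma}(G)=\mathcal D_{q,\gamma}$. In particular, if $G=(f,0,0)$, then $\mathcal N'_{F,\gamma}(f)=\Lambda_{q,\gamma}$.
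\end{thm}

\begin{proof}
The difference of two solutions solves \eqref{lin} with $S=0$, zero data and a potential in $L^1L^3$, so it vanishes. Continuity is proved in Lemma \ref{lreg}.

Let $\tilde F$ be the product of $F$ with a function in $C_0^\infty(\R)$ of the last variable, equal to $1$ on $\{|s|\leq\norm u_{L^\infty}+1\}$. Then $\tilde F$ is globally Lipschitz and satisfies \eqref{growth} with $b=1$. For $H\in\cH$ with $\norm H_\cH\leq1$, Picard iteration gives a solution $u+y\in E$ of the problem with nonlinearity $\tilde F$ and data $G+H$. The function $u$ solves this problem with data $G$. Thus $y$ solves a linear equation with data $H$ and a potential bounded by $\sup|\pd_u\tilde F|$, and
\[\norm y_E\leq C\norm H_\cH.\]
Lemma \ref{lreg}, applied to $\tilde F$ with $b=p=1$, bounds $\sup_t\norm{y(t)}_{H^2(M)}$ independently of $H$. By \eqref{gn}, $\norm y_{L^\infty(Q)}\leq C\norm H_\cH^{1/4}$. For small $H$ we therefore have $|y|\leq1$, so $G+H$ is admissible and $u+y=u_{F,G+H}$.

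Let $w$ solve $(\Box+q)w=0$ with data $H$. Then $y-w$ has zero data, and
\[|(\Box+q)(y-w)|=|F(t,x,u+y)-F(t,x,u)-qy|\leq Cy^2.\]
Since $H^1(M)\subset L^4(M)$, estimate \eqref{en} gives
\[\norm{y-w}_E+\norm{\pd_\nu(y-w)}_{L^2(\Sigma)}\leq C\norm y_E^2\leq C\norm H_\cH^2.\qedhere\]
\end{proof}

\begin{rem}\label{short}
Let $G$ range over a bounded subset of $\cH$, and choose the cutoff equal to $1$ on $\{|s|\leq\sup_G\norm{u_0}_{L^\infty}+1\}$. By \eqref{en}, Lemma \ref{lreg} and \eqref{gn}, the solutions for $\tilde F$ satisfy $\norm{u(t)-u_0}_{L^\infty(M)}\leq Ct^{1/4}$ uniformly in $G$. They therefore solve \eqref{nl} on a common time interval.
\end{rem}

\section{Recovery of a time-dependent coefficient on the boundary}

In this section and the next, $q_1,q_2\in L^\infty(Q)$ and $q=q_1-q_2$.

\begin{thm}\label{tbdry}
Let $\gamma\subset\pd M$ be open and let $q_1,q_2\in C(\overline Q)$. If $\Lambda_{q_1,\gamma}h=\Lambda_{q_2,\gamma}h$ for all $h\in C_0^\infty((0,T)\times\gamma)$, then $q_1=q_2$ on $[0,T]\times\gamma$.
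\end{thm}

We use the standard integral identity. Let $w_j$ solve $(\Box+q_j)w_j=0$, $j=1,2$, with the same data $H\in\cH$. Let $v\in E$ solve $(\Box+q_2)v=0$ with $v(T)=0$. The function $w_2-w_1$ has zero data and satisfies $(\Box+q_2)(w_2-w_1)=qw_1$, so \eqref{green} gives
\begin{equation}\label{id}
\int_Qq\,w_1v=\int_M(w_1-w_2)(T)\,\pd_tv(T)+\int_\Sigma v\,\pd_\nu(w_1-w_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{tbdry}]
Suppose that $q$ does not vanish at some $(t_0,x_0)\in(0,T)\times\gamma$. Exchanging $q_1$ and $q_2$ if necessary, we may assume $q(t_0,x_0)>0$. Choose $\theta\in C_0^\infty(0,T)$ such that
\[m(x)=\int_0^Tq(t,x)\theta(t)^2\,dt\]
satisfies $m\geq1$ on a neighborhood $O$ of $x_0$ in $M$. Choose $\zeta\in C^\infty(M)$ equal to $1$ outside $O$ and to $0$ on a nonempty open set $\gamma_0\subset\gamma$.

The harmonic functions with boundary values in $C_0^\infty(\gamma_0)$ form an infinite-dimensional space. Take a sequence $(e_k)$ in this space that is orthonormal in $L^2(M)$. It tends weakly to $0$. Since $\zeta e_k$ vanishes on $\pd M$, testing $\Delta e_k=0$ against $\zeta^2e_k$ gives
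\[\int_M|\nabla(\zeta e_k)|^2=\int_M|\nabla\zeta|^2e_k^2\leq C.\]
By Rellich's theorem, $\zeta e_k\to0$ in $L^2(M)$. Thus $\int_{M\setminus O}e_k^2\to0$, and
\begin{equation}\label{conc}
\liminf_{k\to\infty}\int_Mm\,e_k^2\geq1.
\end{equation}

For $j=1,2$, let $r_{j,k}$ solve
\[(\Box+q_j)r_{j,k}=-(\theta''+q_j\theta)e_k,\qquad r_{j,k}|_\Sigma=0,\]
with zero Cauchy data at $t=0$ if $j=1$, and at $t=T$ if $j=2$. The sources tend weakly to $0$ in $L^2(Q)$. The solution operators are bounded from $L^2(Q)$ to $H^1(Q)$, hence compact on $L^2(Q)$. Therefore $r_{j,k}\to0$ in $L^2(Q)$.

The functions $\theta e_k+r_{j,k}$ are annihilated by $\Box+q_j$, and their lateral trace lies in $C_0^\infty((0,T)\times\gamma)$. Apply \eqref{id} with $w_1=\theta e_k+r_{1,k}$ and $v=\theta e_k+r_{2,k}$. The first term on the right vanishes because $\pd_tv(T)=0$, and the second vanishes by hypothesis. Hence
\[0=\int_Qq\,(\theta e_k+r_{1,k})(\theta e_k+r_{2,k})=\int_Mm\,e_k^2+o(1),\]
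which contradicts \eqref{conc}. So $q=0$ on $(0,T)\times\gamma$, and by continuity on $[0,T]\times\gamma$.
\end{proof}

\section{Recovery of a time-dependent coefficient inside the domain}

We prove the following two results.

\begin{thm}\label{tinit}
Assume \eqref{eik} and let $q_1,q_2\in C(\overline Q)$. If $\mathcal D_{q_1,\pd M}H=\mathcal D_{q_2,\pd M}H$ for all $H\in C_0^\infty(\Sigma)\times C_0^\infty(\Int M)^2$, then $q_1(0,\cdot)=q_2(0,\cdot)$.
\end{thm}

\begin{thm}\label{teuc}
Let $M=\overline\Omega\subset\R^n$ and assume \eqref{faces}. If $\mathcal D_{q_1,V'}H=\mathcal D_{q_2,V'}H$ for all $H\in C_0^\infty((0,T)\times U')\times\{0\}\times C_0^\infty(\Omega)$, then $q_1=q_2$.
\end{thm}

\subsection{Exponential solutions}
Fix $\psi$ as in \eqref{eik} and a potential $q_0\in L^\infty(Q)$. Put $\varphi=t+\psi(x)$, and let $\rho\geq\max(1,2T\norm{q_0}_{L^\infty})$. The constants below do not depend on $\rho$.

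\begin{lem}\label{lweight}
If $z\in E$ has zero data and $\Box z\in L^1L^2$, then
\[\rho\sup_{0\leq t\leq T}\norm{(e^{-\rho\varphi}z)(t)}_{L^2(M)}\leq2\norm{e^{-\rho\varphi}(\Box+q_0)z}_{L^1L^2}.\]
\end{lem}

\begin{proof}
By density and \eqref{en}, we may assume that $z$ is smooth. Let
\[\mathcal E(t)=\int_Me^{-2\rho\varphi}\big(|\pd_tz|^2+|\nabla z|^2\big).\]
We differentiate and integrate by parts, using $\pd_tz|_\Sigma=0$ and $|\nabla\psi|=1$:
\begin{align*}
\mathcal E'&=2\int_Me^{-2\rho\varphi}\pd_tz\,\Box z-2\rho\int_Me^{-2\rho\varphi}\big|\nabla z-\pd_tz\nabla\psi\big|^2\\
&\leq2\,\mathcal E^{1/2}\norm{e^{-\rho\varphi}\Box z}_{L^2(M)}.
\end{align*}
Since $\mathcal E(0)=0$, it follows that $\mathcal E^{1/2}\leq\norm{e^{-\rho\varphi}\Box z}_{L^1L^2}$. Moreover
\[(e^{-\rho\varphi}z)(t)=\int_0^te^{-\rho(t-s)}(e^{-\rho\varphi}\pd_tz)(s)\,ds,\]
so $\rho\norm{(e^{-\rho\varphi}z)(t)}_{L^2(M)}\leq\norm{e^{-\rho\varphi}\Box z}_{L^1L^2}$. The contribution of $q_0z$ is absorbed by the left side, because $T\norm{q_0}_{L^\infty}\leq\rho/2$.
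\end{proof}

\begin{prop}\label{pexp}
Let $K\subset\{x\in\pd M:\pd_\nu\psi(x)<0\}$ be compact, possibly empty. Let $a\in C^\infty(\overline Q)$ solve
\begin{equation}\label{tr}
2\pd_ta-2\langle\nabla\psi,\nabla a\rangle-a\Delta\psi=0.
\end{equation}
Then $(\Box+q_0)u=0$ has a solution $u\in E$ such that $u(0)=0$, $u=0$ on $(0,T)\times K$, and
\begin{equation}\label{asym}
\norm{(e^{-\rho\varphi}u-a)(t)}_{L^2(M)}\leq C\big(\rho^{-1/2}+e^{-2\rho t}\big),\qquad0\leq t\leq T.
\end{equation}
\end{prop}

\begin{proof}
Let $d\in C^\infty(M)$ be positive in $\Int M$ and equal to the distance to $\pd M$ near $\pd M$. Define the reflected phase by
\[\tilde\psi=\psi-\kappa d,\qquad\kappa=2\langle\nabla\psi,\nabla d\rangle.\]
On $\pd M$ we have $\tilde\psi=\psi$ and $|\nabla\tilde\psi|=|\nabla\psi-\kappa\nabla d|=1$. Hence $|1-|\nabla\tilde\psi|^2|\leq Cd$ on $M$. On $K$ we have $\kappa=-2\pd_\nu\psi>0$. So there are $c>0$ and $\eta\in C^\infty(M)$ such that $\eta=1$ on $K$ and $\kappa\geq2c$ on the support of $\eta$. The function
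\[A=a\,\big(e^{\rho t}-e^{-\rho t}\big)\big(e^{\rho\psi}-\eta\,e^{\rho\tilde\psi}\big)\]
vanishes at $t=0$ and on $(0,T)\times K$, and it satisfies
\begin{equation}\label{Aa}
|e^{-\rho\varphi}A-a|\leq C\big(e^{-2\rho t}+e^{-2c\rho d}\big).
\end{equation}

For smooth functions $\sigma(x)$ and $\alpha(t,x)$, we have
\[e^{-\rho(\pm t+\sigma)}\Box\big(e^{\rho(\pm t+\sigma)}\alpha\big)=\rho^2(1-|\nabla\sigma|^2)\alpha+\rho\big(\pm2\pd_t\alpha-2\langle\nabla\sigma,\nabla\alpha\rangle-\alpha\Delta\sigma\big)+\Box\alpha.\]
Apply this to the four terms of $A$, and multiply by $e^{-\rho\varphi}$. The term with phase $t+\psi$ contributes $O(1)$, by \eqref{tr}. The term with phase $-t+\psi$ contributes $O(\rho e^{-2\rho t})$. The two terms with phases $\pm t+\tilde\psi$ contribute $O((\rho^2d+\rho)e^{-2c\rho d})$, which is $O(\rho e^{-c\rho d})$. Therefore
\[|e^{-\rho\varphi}(\Box+q_0)A|\leq C\big(1+\rho e^{-2\rho t}+\rho e^{-c\rho d}\big).\]
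Since $\norm{e^{-c\rho d}}_{L^2(M)}\leq C\rho^{-1/2}$, the right side has norm $O(\rho^{1/2})$ in $L^1L^2$.

Let $z$ solve $(\Box+q_0)z=-(\Box+q_0)A$ with zero data. Lemma \ref{lweight} gives $\norm{(e^{-\rho\varphi}z)(t)}_{L^2(M)}\leq C\rho^{-1/2}$ for all $t$. By \eqref{Aa}, $u=A+z$ has the required properties.
\end{proof}

We also use the \emph{reversed solution} $u(T-t,x)$, where $u$ is given by the proposition for the potential $q_0(T-t,x)$. It is annihilated by $\Box+q_0$, and it vanishes at $t=T$ and on $(0,T)\times K$.

\subsection{Orthogonality}
The data of the exponential solutions need not lie in $\cH$. The following duality argument makes this irrelevant.

\begin{lem}\label{lorth}
Let $u,v\in E$ satisfy $(\Box+q_1)u=0$, $(\Box+q_2)v=0$ and $v(T)=0$. Then $\int_Qquv=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] the hypotheses of Theorem \ref{tinit} hold;
\item[(ii)] the hypotheses of Theorem \ref{teuc} hold, $u(0)=0$, and the traces $u|_\Sigma$ and $v|_\Sigma$ vanish outside $(0,T)\times U'$ and $(0,T)\times V'$ respectively.
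\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ solve $(\Box+q_1)z=qv$ with $z|_\Sigma=0$ and $z(T)=\pd_tz(T)=0$. By \eqref{green}, every $w\in E$ with $(\Box+q_1)w=0$ satisfies
\begin{equation}\label{dual}
\int_Qq\,wv=\int_M\big(z\,\pd_tw-w\,\pd_tz\big)(0)-\int_\Sigma w\,\pd_\nu z.
\end{equation}
By \eqref{id}, the left side vanishes whenever the data of $w$ are among the test data of the relevant theorem. In case (i), this forces $z(0)=\pd_tz(0)=0$ and $\pd_\nu z=0$ on $\Sigma$. In case (ii), it forces $z(0)=0$ and $\pd_\nu z=0$ on $(0,T)\times U'$. In both cases the right side of \eqref{dual} vanishes for $w=u$.
\end{proof}

\subsection{Proof of Theorem \ref{tinit}}
Fix $\alpha\in C^\infty(M)$. Let $a_1$ solve \eqref{tr} with $a_1(T)=\alpha$. Let $a_2$ solve \eqref{tr} with $-\psi$ in place of $\psi$ and with $a_2(T)=1$. To construct them, embed $M$ in a closed manifold, extend $g$, $\psi$ and $\alpha$ smoothly, and integrate along the flow of $\pd_t\mp\nabla\psi$.

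Let $u$ and $v$ be the reversed solutions associated with $(q_1,\psi,a_1)$ and $(q_2,-\psi,a_2)$, with $K=\emptyset$. The factors $e^{\pm\rho\psi}$ cancel in their product, so \eqref{asym} gives
\[\norm{e^{-2\rho(T-t)}(uv)(t)-(a_1a_2)(T-t)}_{L^1(M)}\leq C\big(\rho^{-1/2}+e^{-2\rho(T-t)}\big).\]
By Lemma \ref{lorth}(i),
\begin{align*}
0&=2\rho e^{-2\rho T}\int_Qquv\\
&=\int_0^T2\rho e^{-2\rho t}\Big(\int_Mq(t)\,(a_1a_2)(T-t)\Big)dt+O\big(\rho^{-1/2}+\rho e^{-2\rho T}\big).
\end{align*}
The inner integral is continuous in $t$. Letting $\rho\to\infty$, we obtain $\int_Mq(0,\cdot)\,\alpha=0$. Since $\alpha$ is arbitrary, $q(0,\cdot)=0$.\qed

\subsection{Proof of Theorem \ref{teuc}}
The sets $K_1=\pd\Omega\setminus U'$ and $K_2=\pd\Omega\setminus V'$ are compact. By \eqref{faces}, for all $\omega\in\mathbb S^{n-1}$ near $\omega_0$ we have $\nu\cdot\omega<0$ on $K_1$ and $\nu\cdot\omega>0$ on $K_2$. Fix such an $\omega$ and put $\psi(x)=x\cdot\omega$. For any $\alpha\in C^\infty(\R^n)$, the function $a(t,x)=\alpha(x+t\omega)$ solves \eqref{tr}.

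Let $u$ be the solution of Proposition \ref{pexp} for $(q_1,\psi,a,K_1)$. Let $v$ be the reversed solution for $(q_2,-\psi,1,K_2)$. By \eqref{asym}, $e^{-\rho T}uv\to a$ in $L^1(Q)$ as $\rho\to\infty$. Lemma \ref{lorth}(ii) then gives
\[\int_Qq(t,x)\,\alpha(x+t\omega)\,dx\,dt=0.\]
Extend $q$ by zero to $\R^{1+n}$, and let $\hat q$ be its Fourier transform, which is entire. Taking $\alpha(x)=\cos(\xi\cdot x)$ and $\alpha(x)=\sin(\xi\cdot x)$, we get $\hat q(\xi\cdot\omega,\xi)=0$ for all $\xi\in\R^n$. If $\xi$ is not parallel to $\omega_0$, the numbers $\xi\cdot\omega$ fill an interval of positive length as $\omega$ varies near $\omega_0$. Hence $\hat q(\cdot,\xi)=0$. Such $\xi$ are dense in $\R^n$, so $q=0$.\qed

\section{Recovery of the nonlinear terms}

\begin{proof}[Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}]
Fix $\lambda\in I$. For Theorem \ref{t1}, put $G=(\lambda\chi,0,0)$ and $Z=[\delta,T]\times\gamma$. For the other two theorems, put $G=(\lambda,\lambda,0)$ and $Z=\Gamma$. By Theorem \ref{tlin}, the potentials $q_j=\pd_uF_j(t,x,u_{F_j,G})$ are continuous, and the given derivatives are the linear maps $\Lambda$ or $\mathcal D$ associated with them. It follows that $q_1=q_2$ on $Z$:
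\begin{itemize}
\item for Theorem \ref{t1}, by Theorem \ref{tbdry};
\item for Theorem \ref{t2}, by Theorem \ref{tbdry} with $\gamma=\pd M$ and by Theorem \ref{tinit};
\item for Theorem \ref{t3}, by Theorem \ref{teuc}.
\end{itemize}
On $Z$ both solutions $u_{F_j,G}$ are equal to $\lambda$. Hence $\pd_uF_1(t,x,\lambda)=\pd_uF_2(t,x,\lambda)$ for all $(t,x)\in Z$ and $\lambda\in I$. Since $F_1(\cdot,\cdot,0)=F_2(\cdot,\cdot,0)$ on $Z$, integration in $\lambda$ gives $F_1=F_2$ on $Z\times I$.
\end{proof}

\section{Appendix}

One difference quotient in time yields all the regularity used above.

\begin{lem}\label{lreg}
Let $F\in\mathcal F$, and let $u$ be a solution of \eqref{nl} with data $G\in\cH$. Then $u\in C(\overline Q)$ and $\sup_t\norm{u(t)}_{H^2(M)}\leq C$. The constant depends only on $M,T,T',b,p,c_1$ and upper bounds for $\norm G_\cH$ and $\norm u_{L^pL^{2p}}$.
\end{lem}

\begin{proof}
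Let $P:H^{3/2}(\pd M)\to H^2(M)$ be the harmonic extension. Since $f\in H^4(0,T';H^{3/2}(\pd M))$, the function
\[\ell(t)=u_0+tu_1+P\big(f(t)-f(0)-t\pd_tf(0)\big)\]
has norm at most $C\norm G_\cH$ in $C^3([0,T];H^2(M))$. It has data $G$, by the compatibility conditions. Thus $z=u-\ell$ has zero data and solves
\[\Box z+\Phi(t,x,z)=0,\qquad\Phi(t,x,s)=F(t,x,\ell+s)+\Box\ell.\]
The functions $\ell$ and $\pd_t\ell$ are bounded, so \eqref{growth} gives
\begin{equation}\label{Phi}
|\pd_s\Phi|\leq C(1+|s|)^{b-1},\qquad|\pd_t\Phi|\leq C(1+|s|)^b+|\pd_t\Box\ell|.
\end{equation}

Extend $z$ and $\Phi$ by zero to $t<0$. The equation persists, because the Cauchy data of $z$ vanish. For $0<\tau<T$, put $z_\tau(t)=z(t-\tau)$ and $y=z-z_\tau$. Then $y\in E$ has zero data and solves $(\Box+V_\tau)y=S_\tau$ in $Q$, where
\[V_\tau=\int_0^1\pd_s\Phi(t,x,z_\tau+ry)\,dr,\qquad S_\tau=\Phi(t-\tau,x,z_\tau)-\Phi(t,x,z_\tau).\]
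Since $p\geq b$ and $2p\geq3(b-1)$, \eqref{Phi} gives $\norm{V_\tau}_{L^1L^3}\leq C$. For $t<\tau$, the source $S_\tau=-\Phi(t,x,0)$ is bounded in $L^2(M)$. For $t>\tau$, \eqref{Phi} gives $\norm{S_\tau(t)}_{L^2(M)}\leq C\tau(1+\norm{z_\tau(t)}_{L^{2b}(M)})^b$. Hence $\norm{S_\tau}_{L^1L^2}\leq C\tau$. By \eqref{en} and the equation,
\[\norm y_E+\norm{\Box y}_{L^1L^2}\leq C\tau.\]

Now fix $t\in[0,T]$ and consider the average
\[m_\tau=\frac1\tau\int_{t-\tau}^tz(s)\,ds=\frac1\tau\int_0^ty(s)\,ds\in H_0^1(M).\]
Its Laplacian is $\tau^{-1}\big(\pd_ty(t)-\int_0^t\Box y\,ds\big)$, which is bounded in $L^2(M)$. Elliptic regularity gives $\norm{m_\tau}_{H^2(M)}\leq C$. As $\tau\to0$, we have $m_\tau\to z(t)$ in $H^1(M)$, so $\norm{z(t)}_{H^2(M)}\leq C$. This proves the bound for $u$. Finally, \eqref{gn} applied to $u(t)-u(s)$ shows that $u\in C([0,T];C(M))$.
\end{proof}

\end{document}
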